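\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\gV}{\mathbf{gV}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\FO}{\mathbf{FO}}
\newcommand{\BS}{\mathcal{B}\Sigma}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vw}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Adding modular predicates by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
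\maketitle

\begin{abstract}
Consider a fragment of logic on finite words that corresponds to a variety of
monoids. Dartois and Paperman proved that its enrichment by local and modular
predicates is decidable whenever its enrichment by local predicates is, and
that a regular language needs no modulus other than its stability index. They
obtained companion theorems for local varieties and for varieties of finite
rank. We give short proofs of all these results.

The first theorem follows from two substitutions on words: one stretches blocks
of letters, the other cuts a word into blocks. The argument needs no
categories, and it removes the assumption that the variety is not a variety of
groups. The finite rank theorem follows from an equality between the sets of
arrows of two derived categories.
\end{abstract}

\section{Introduction}

Regular languages can be described by automata, by finite monoids and by monadic
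second order logic. Each fragment of this logic therefore comes with a
\emph{definability problem}: given a regular language, decide whether some
sentence of the fragment defines it. The model solution is that of
\citet{Sch65} and \citet{MP71} for first order logic with the order, which
turns the problem into a property of the syntactic monoid.

One would like such a solution to survive when predicates are added to the
signature. For the local predicates, this question was studied by
\citet{Str85}. For the \emph{modular predicates}, which give positions and
lengths modulo an integer, it was first treated one fragment at a time: first
order logic by \citet{BCST92}, the first level of its alternation hierarchy by
\citet{MPT00} and \citet{CPS06}, and the two-variable fragment by \citet{DP13}.
The difficulty is that a sentence may use any modulus, so that a useful one has
to be computed from the language.

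Generic answers were given by \citet{DP14}; see also \citet{DP15}. Their central
theorem says that, in the presence of the local predicates, the stability index
$s$ of the language is a sufficient modulus and decidability transfers. Without
local predicates, they show that $ks$ is sufficient when the variety has rank
$k$. Their proof of the central theorem encodes residues in well-formed words,
which forces them to exclude varieties of groups. It then applies the
categorical delay theorem to show that the relevant varieties are ``infinitely
testable'', and constructs an embedding between ideals of two syntactic
semigroups.

The closest later work is that of \citet{PRW19}, who extend the central theorem
to separation and covering, for positive varieties. They introduce an operation
on classes of languages, block abstraction, prove that it coincides with modular
enrichment on classes already enriched by the successor, and then prove a
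transfer theorem for this operation. They leave aside signatures without the
successor.

In this paper we prove the four main theorems of \citet{DP14} by a shorter
route. We consider definability only, not separation or covering.

\paragraph{Proof methods.}
We first describe definability in terms of sliding windows, and observe that it
is preserved by inverse images under maps that act window by window. The central
theorem then takes two such maps. Stretching each block of $s$ letters into an
equivalent block of $d$ letters makes the predicates modulo $d$ constant from one
block to the next, and so eliminates them. Cutting a word into blocks of $s$
letters brings us back to the original alphabet, using the modulus $s$ only. No
well-formedness condition has to be defined, no syntactic semigroups have to be
compared, and no intermediate class of languages appears. For the finite rank
theorem, we show that the small full subcategories of one derived category occur
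unchanged in the other, so that no profinite path has to be handled.

Several ingredients are borrowed. Reading blocks as letters and pumping them by
stability goes back to \citet{BCST92} and is the basis of \citet{PRW19}. Windows
come from the wreath product principle \citep{Str85}, and padding by neutral
letters is a classical device. Lemma~\ref{lem:derived} is the derived category
theorem of \citet{Til87}, in the modular form due to \citet{CPS06} and
\citet{Cha07}. The product over all shifts in its proof, and the idea of finding
a gap of length $s$ among $k$ residues, are taken from \citet{DP14}.

\paragraph{Organization of the paper.}
Section~\ref{sec:defs} fixes the definitions. Section~\ref{sec:finite} introduces
windows and treats a fixed modulus. The theorems are stated in
Section~\ref{sec:main} and proved in Section~\ref{sec:delay}. The proof of the
central one, in Subsection~\ref{sec:succ}, can be read directly after
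Lemmas~\ref{lem:logic} and~\ref{lem:subst}. Theorems~\ref{thm:local},
\ref{thm:rank} and~\ref{thm:succ} are proved from the definitions.
Theorem~\ref{thm:local2} and the applications also use published results, which
are stated where they are needed.

\section{Preliminary definitions}\label{sec:defs}

\subsection{Languages and logic}

Alphabets are finite and nonempty. The empty word is $\varepsilon$, and the
positions of a word $u$ are $0,\dots,|u|-1$. We work in the setting of
\citet{DP14}.

\paragraph{Signatures.}
A signature $\sigma$ consists of the letter predicates $\mathbf a(x)$ and of
numerical predicates such as $<$, whose truth depends only on the positions and
on the length of the word. We enrich it with two families.
\begin{itemize}
\item The \emph{local predicates}, denoted by $+1$, are $\mathbf a(x+t)$,
$\mathbf a(\min+t)$ and $\mathbf a(\max-t)$ for $t\geq0$. Each says that the
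position it names exists and carries the letter $a$.
\item The family $\MOD^d$ contains, for $i\in\Z_d$, the predicate
``$x\equiv i \bmod d$'' and the constant ``the length is congruent to $i$ modulo
$d$''. The union of these families is $\MOD$.
\end{itemize}
We write $\Reg$ for the signature made of $<$, $+1$ and $\MOD$.

\paragraph{Fragments.}
A \emph{fragment} $\cF[\sigma]$ is a set of monadic second order sentences that
contains the quantifier-free ones and is closed under conjunction, disjunction,
and replacement of quantifier-free subformulas by others with the same free
variables. Replacements may change the alphabet. The \emph{enrichment}
$\cF[\sigma,\sigma']$ is obtained by allowing the predicates of $\sigma'$ in
these replacements. A fragment is identified with the class of languages it
defines, and is \emph{decidable} if its definability problem is. The main
examples are the levels $\BS_k$ and $\FO^2_k$ of the quantifier alternation
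hierarchies of first order logic and of its two-variable fragment.

\subsection{Varieties of monoids and categories}

A \emph{variety} is a class of finite monoids closed under submonoids, quotients
and finite products. Throughout the paper, $\V$ is a variety and $\cF[\sigma]$ is
a fragment \emph{equivalent} to $\V$: over every alphabet, it defines exactly the
languages recognised by monoids of $\V$.

\paragraph{Stability index.}
We also fix a regular language $L\subseteq A^*$, with syntactic morphism
$\eta\colon A^*\to M$. Its \emph{stability index} is the least $s\geq1$ such that
$\eta(A^s)=\eta(A^{2s})$. It is computable, and multiplying this equality by
$\eta(A^{\ell-s})$ gives
\begin{equation}\label{eq:pump}
\eta(A^\ell)=\eta(A^{\ell+s})\qquad\text{for all }\ell\geq s.
\end{equation}
The \emph{stable semigroup} of $L$ is $\eta(A^s)$ and its \emph{stable monoid} is
$\eta((A^s)^*)$. The \emph{local monoids} of a semigroup $S$ are the monoids
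$eSe$ with $e$ idempotent.

\paragraph{Global and rank.}
A finite category $C$ belongs to the \emph{global} $\gV$ if it \emph{divides} a
monoid $N\in\V$. This means that each arrow $c$ can be given a nonempty set
$\tau(c)\subseteq N$ in such a way that $1\in\tau(c)$ for identity arrows,
$\tau(c)\tau(c')\subseteq\tau(cc')$ for consecutive arrows, and distinct arrows
with the same endpoints receive disjoint sets. Clearly $\gV$ is closed under
subcategories.

The variety $\V$ is \emph{local} if $\gV$ consists exactly of the finite
categories whose monoids of loops all lie in $\V$. It has \emph{rank} $k$ if
$\gV$ is defined by path equations over graphs with at most $k$ vertices. An
evaluation of such an equation involves at most $k$ objects, so rank $k$ implies
the following property, which is all that we use.
\begin{quote}
$(\mathrm R_k)$\quad A finite category belongs to $\gV$ as soon as all its full
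subcategories with at most $k$ objects do.
\end{quote}
Local varieties satisfy $(\mathrm R_1)$.

\section{Adding finitely many modular predicates}\label{sec:finite}

\subsection{Views and frames}

\begin{definition}
Let $n,d\geq1$ and let $u$ be a word.
\begin{itemize}
\item The \emph{$(n,d)$-view} of a position $x$ is the pair formed by $x\bmod d$
and by the \emph{window} at $x$. The window is the factor of length $n$ that
starts at $x$, or the rest of $u$ if fewer than $n$ letters remain. We write
$\vw u$ for the word of the successive views of $u$.
\item The \emph{$(n,d)$-frame} of $u$ consists of $|u|\bmod d$ and of the prefix
and the suffix of $u$ of length $n-1$, both taken to be $u$ if $u$ is shorter.
\item A map $f$ on words is \emph{$(n,d)$-recognisable} if there is a morphism
$\beta$, from words of views to a monoid of $\V$, such that $f(u)$ depends only on
$\beta\vw u$ and on the frame of $u$. A language is $(n,d)$-recognisable if its
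characteristic function is.
\end{itemize}
\end{definition}

Recognisability is preserved when $n$ is increased or $d$ is replaced by a
multiple. Since $\V$ is closed under products, a map that is determined by
finitely many $(n,d)$-recognisable maps is $(n,d)$-recognisable.

\begin{lemma}\label{lem:logic}
A language belongs to $\cF[\sigma,\MOD^d]$ if and only if it is
$(1,d)$-recognisable. It belongs to $\cF[\sigma,+1,\MOD^d]$ if and only if it is
$(n,d)$-recognisable for some $n$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a sentence of the enriched fragment whose moduli divide $d$.
Take $n=1$ if it has no local predicate, and $n\geq t+2$ for all its offsets $t$
otherwise. Once a frame is fixed, the added constants become true or false. Each
letter predicate and each added unary predicate is a disjunction of predicates
``the view at $x$ is $v$''. So for each frame we get a sentence of $\cF[\sigma]$
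over the alphabet of views which, for words $u$ with this frame, holds in $\vw u$
exactly when $\varphi$ holds in $u$. A single morphism $\beta$ into a monoid of
$\V$ recognises the languages of these finitely many sentences.

Conversely, suppose that $\beta$ recognises the language. Among the words $u$ with
a given frame, membership is a condition on $\beta\vw u$, hence is expressed by a
sentence of $\cF[\sigma]$ evaluated in $\vw u$. Views and frames are described by
quantifier-free formulas over $+1$ and $\MOD^d$, with no local predicate when
$n=1$. Substitute these formulas for the views, take the conjunction with the
description of the frame, and take the disjunction over all
frames.\footnote{If $\sigma$ itself contains local predicates, the same
replacements are made at the positions $x+t$, $\min+t$ and $\max-t$.}
\end{proof}

The case $d=1$ describes $\cF[\sigma,+1]$. As a sentence uses finitely many
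moduli, the proof also shows that a language of $\cF[\sigma,\MOD]$ is
$(1,d)$-recognisable for some $d$, and that a language of $\cF[\sigma,+1,\MOD]$
is $(n,d)$-recognisable for some $n$ and $d$.

\begin{lemma}[Substitution]\label{lem:subst}
Let $h$ be a map from words to words. Suppose that each $h(w)$ is cut into
consecutive, possibly empty, factors: a \emph{head}, one \emph{segment} for each
position of $w$, and a \emph{tail}. Suppose also that
\begin{enumerate}
\item[(i)] the $(n,d)$-views of $h(w)$ along the segment of a position $x$ depend
only on the $(n',d')$-view of $x$ in $w$;
\item[(ii)] the $(n,d)$-views along the head and the tail, and the $(n,d)$-frame
of $h(w)$, depend only on the $(n',d')$-frame of $w$.
\end{enumerate}
If $f$ is $(n,d)$-recognisable, then $f\circ h$ is $(n',d')$-recognisable.
\end{lemma}

\begin{proof}
Let $\beta$ recognise $f$. Let $\beta'$ send the view of $x$ to the image under
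$\beta$ of the word of views along its segment. Then
$\beta\vw{h(w)}=P\cdot\beta'\vw w\cdot Q$, where $P$ and $Q$ depend only on the
frame of $w$, as does the frame of $h(w)$.
\end{proof}

\subsection{A transfer result for a fixed modulus}

The next proposition is needed only for the decidability statement of
Theorem~\ref{thm:rank}. Instead of rejecting the words whose residues are
inconsistent, we repair them, and this works for every variety.

\begin{proposition}\label{prop:fixed}
Given $L$ and $d$, one can compute a regular language $L'$ such that
$L\in\cF[\sigma,\MOD^d]$ if and only if $L'\in\cF[\sigma,+1]$.
\end{proposition}

\begin{proof}
Fix a letter $c\in A$ and let $\Gamma=(A\cup\{\varepsilon\})\times\Z_d$. Read a
letter $(a,i)\in\Gamma$ as the instruction ``append the fewest copies of $c$ that
make the current length congruent to $i$, then append $a$''. Starting from the
empty word, $w=(a_1,i_1)\cdots(a_\ell,i_\ell)$ produces a word
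\[
\rho(w)=z_0\,a_1z_1\,a_2z_2\cdots a_\ell z_\ell,
\qquad z_t\in c^*,\quad z_\ell=\varepsilon .
\]
A finite transducer computes $\rho$, so $L'=\rho^{-1}(L)$ is regular and
computable.

Suppose that $L$ is $(1,d)$-recognisable. Take $z_0$ as head and the $a_tz_t$ as
segments. The segment $a_tz_t$ starts at residue $i_t$ and is determined by the
letters of $w$ of indices $t$ and $t+1$. The head and $|\rho(w)|\bmod d$ are
determined by the first and last letters of $w$. By Lemma~\ref{lem:subst}, $L'$
is $(2,1)$-recognisable.

Suppose that $L'$ is $(n,1)$-recognisable. With second components taken modulo
$d$, put $E_x=(\varepsilon,x)^n$ and
\[
\pi(a_0\cdots a_{\ell-1})
=E_0(a_0,0)\;E_1(a_1,1)\cdots E_{\ell-1}(a_{\ell-1},\ell-1)\;E_\ell .
\]
Then $\rho(\pi(u))=u$, so $L=\pi^{-1}(L')$. Take the $E_x(a_x,x)$ as segments and
$E_\ell$ as tail. A window that starts in $E_x(a_x,x)$ does not go beyond
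$E_{x+1}$, so the views along this segment depend only on $a_x$ and $x\bmod d$.
The tail and the frame of $\pi(u)$ depend only on $\ell\bmod d$. By
Lemma~\ref{lem:subst}, $L$ is $(1,d)$-recognisable. We conclude by
Lemma~\ref{lem:logic}.
\end{proof}

\section{Main results}\label{sec:main}

It remains to choose the modulus, which \citet{DP14} call the \emph{delay
problem}. Here are their four theorems. Recall that $\cF[\sigma]$ is equivalent
to $\V$ and that $s$ is the stability index of $L$.

\begin{theorem}[Local case]\label{thm:local}
If $\V$ is local, the following conditions are equivalent.
\begin{enumerate}
\item $L\in\cF[\sigma,\MOD]$.
\item $L\in\cF[\sigma,\MOD^s]$.
\item The stable monoid of $L$ is in $\V$.
\end{enumerate}
Moreover, $\cF[\sigma,\MOD]$ is then decidable whenever $\cF[\sigma]$ is.
\end{theorem}

\begin{theorem}[Local case with successor]\label{thm:local2}
If $\V$ is local, the following conditions are equivalent.
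\begin{enumerate}
\item $L\in\cF[\sigma,+1,\MOD]$.
\item $L\in\cF[\sigma,+1,\MOD^s]$.
\item The local monoids of the stable semigroup of $L$ are in $\V$.
\end{enumerate}
Moreover, $\cF[\sigma,+1,\MOD]$ is then decidable whenever $\cF[\sigma]$ is.
\end{theorem}

\begin{theorem}[Finite rank case]\label{thm:rank}
Suppose that $\V$ satisfies $(\mathrm R_k)$, for instance that it has rank $k$.
Then $L\in\cF[\sigma,\MOD]$ if and only if $L\in\cF[\sigma,\MOD^{ks}]$. Moreover,
$\cF[\sigma,\MOD]$ is then decidable whenever $\cF[\sigma,+1]$ is.
\end{theorem}

The last theorem is the central one. It is stated by \citet{DP14} without the
third condition, and for varieties that are not varieties of groups. Let $B=A^s$
be the alphabet of \emph{blocks}. A word over $B$ is also read as a word over
$A$, so that $\eta$ is defined on $B^*$.

\begin{theorem}[Successor case]\label{thm:succ}
For every variety $\V$, the following conditions are equivalent.
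\begin{enumerate}
\item $L\in\cF[\sigma,+1,\MOD]$.
\item $L\in\cF[\sigma,+1,\MOD^s]$.
\item For each $m\in M$, the language $\{w\in B^*\mid\eta(w)=m\}$ over $B$ is in
$\cF[\sigma,+1]$.
\end{enumerate}
Moreover, $\cF[\sigma,+1,\MOD]$ is decidable whenever $\cF[\sigma,+1]$ is.
\end{theorem}

The consequences for the alternation hierarchies are derived in
Subsection~\ref{sec:hier}.

\begin{corollary}\label{cor:hier}
Let $k\geq1$.
\begin{enumerate}
\item Definability in $\BS_k[\Reg]$ and in $\FO^2_k[\Reg]$ reduces to
definability in the same level over $[<,+1]$. The fragment $\FO^2_k[\Reg]$ is
decidable, and so is $\BS_k[\Reg]$ for $k\leq3$.
\item A regular language of stability index $s$ is in $\FO^2_k[<,\MOD]$ if and
only if it is in $\FO^2_k[<,\MOD^{2ks}]$, and this is decidable.
\end{enumerate}
\end{corollary}

The summary table of \citet{DP14} also mentions $\BS_k[<,\MOD]$ for $k\geq2$. The
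four theorems apply to these fragments only if their varieties have finite rank,
and we make no claim about them.

\section{Solving the delay problem}\label{sec:delay}

\subsection{The derived category}

Let $C_d$ be the category with set of objects $\Z_d$ and with arrows
\[
C_d(i,j)=\{\eta(u)\mid u\in A^*,\ i+|u|\equiv j \bmod d\},
\]
composed by the product of $M$. We write $(i,m,j)$ for the arrow $m\in C_d(i,j)$.

\begin{lemma}\label{lem:derived}
The language $L$ is $(1,d)$-recognisable if and only if $C_d\in\gV$.
\end{lemma}

\begin{proof}
A $(1,d)$-view is a pair $(a,i)\in A\times\Z_d$, and the frame of $u$ is
$|u|\bmod d$. Given a division $\tau$, choose $\beta(a,i)\in\tau(i,\eta(a),i+1)$.
Then $\beta\vw u\in\tau(0,\eta(u),|u|)$. By disjointness, $\beta\vw u$ and the
frame determine $\eta(u)$.

Conversely, let $\beta$ recognise $L$, with values in $N\in\V$. Put
$\beta_i(a_0a_1\cdots)=\beta(a_0,i)\beta(a_1,i+1)\cdots$, so that
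$\beta_i(uv)=\beta_i(u)\beta_{i+|u|}(v)$, and define
\[
\tau(i,m,j)=\bigl\{(\beta_{i+t}(u))_{t\in\Z_d}\bigm|
\eta(u)=m,\ i+|u|\equiv j \bmod d\bigr\}\subseteq N^d .
\]
Only disjointness needs an argument. If $u$ and $v$ have the same length modulo
$d$ and give the same tuple, then $\beta_t(u)=\beta_t(v)$ for all $t$. For all
words $p,q$, it follows that $puq$ and $pvq$ have the same image under $\beta_0$
and the same frame, so $puq\in L$ if and only if $pvq\in L$. Hence
$\eta(u)=\eta(v)$.
\end{proof}

\subsection{Finite rank and local case}

\begin{lemma}\label{lem:gap}
If $d$ is a multiple of $ks$, every full subcategory of $C_{ks}$ with at most $k$
objects is isomorphic to a full subcategory of $C_d$.
\end{lemma}

\begin{proof}
The chosen objects cut the cycle $\Z_{ks}$ into at most $k$ arcs, one of which has
length at least $s$. Rotations are automorphisms of $C_{ks}$, so we may assume
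that this arc ends at $0$. The objects are then integers in $[0,ks-s]$.

Let $i,j$ be two such integers and let $\delta=j-i$, so that
$|\delta|\leq ks-s$. The lengths congruent to $\delta$ modulo $d$ are $\delta$
itself, if $\delta\geq0$, and the numbers $\delta+td$ with $t\geq1$. The latter
are at least $s$ and are congruent to $\delta$ modulo $s$. By~\eqref{eq:pump},
\[
C_d(i,j)=\eta(A^\delta)\cup\eta(A^{\delta+ks}),
\]
where the first term is omitted if $\delta<0$. The right-hand side is the same for
all multiples $d$ of $ks$. Hence $C_d(i,j)=C_{ks}(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
If $L\in\cF[\sigma,\MOD]$, then $L$ is $(1,d)$-recognisable for some multiple $d$
of $ks$, so $C_d\in\gV$. Lemma~\ref{lem:gap} and $(\mathrm R_k)$ give
$C_{ks}\in\gV$, that is, $L\in\cF[\sigma,\MOD^{ks}]$. The converse is trivial, and
decidability follows from Proposition~\ref{prop:fixed}.
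\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By the case $k=1$, the first two conditions are equivalent to $C_s\in\gV$. Every
monoid of loops of $C_s$ is the stable monoid, so by locality this is the third
condition. Finally, if $\cF[\sigma]$ is decidable then so is membership in $\V$: a
finite monoid $N$ is in $\V$ exactly when the preimages of its elements under the
evaluation $N^*\to N$ are all in $\cF[\sigma]$.
\end{proof}

\subsection{Successor case}\label{sec:succ}

\begin{proof}[Proof of Theorem~\ref{thm:succ}]
The implication $2\Rightarrow1$ is trivial. The languages in condition~3 are
regular and computable, so decidability will follow from the equivalence. By
Lemma~\ref{lem:logic}, condition~3 says that $\eta\colon B^*\to M$ is
$(n,1)$-recognisable for some $n$.

\medskip\noindent
$1\Rightarrow3$: \emph{stretching.} Let $L$ be $(n,d)$-recognisable, with $d$ a
multiple of $s$. By~\eqref{eq:pump}, for each block $b\in B$ there is a word
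$\hat b\in A^d$ with $\eta(\hat b)=\eta(b)$. Fix $p,q\in A^*$ and define
$h\colon B^*\to A^*$ by
\[
h(b_1\cdots b_\ell)=p\,\hat b_1\cdots\hat b_\ell\,q,
\]
with head $p$, segments $\hat b_j$ and tail $q$. Every segment, and the tail,
starts at a position congruent to $|p|$ modulo $d$, so the residues do not depend
on the word $w=b_1\cdots b_\ell$. A window that starts in $\hat b_j$ lies in
$\hat b_j\cdots\hat b_{j+n-1}$, or in $\hat b_j\cdots\hat b_\ell\,q$ if fewer than
$n$ blocks remain. It is thus determined by the window of $w$ at $b_j$. In the
same way, the first and last $n-1$ blocks of $w$ determine the views along $p$
and $q$ and the frame of $h(w)$. By Lemma~\ref{lem:subst}, the language
\[
h^{-1}(L)=\{w\in B^*\mid pwq\in L\}
\]
is $(n,1)$-recognisable. Let $p$ and $q$ range over representatives of the
elements of $M$. Since $\eta$ is the syntactic morphism, membership of $w$ in
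these finitely many languages determines $\eta(w)$. So $\eta$ is
$(n,1)$-recognisable on $B^*$.

\medskip\noindent
$3\Rightarrow2$: \emph{cutting.} Let $\eta$ be $(n,1)$-recognisable on $B^*$.
Write each $u\in A^*$ as $u=g(u)\,r$, with $g(u)\in B^*$ and $|r|<s$. We apply
Lemma~\ref{lem:subst} to $g\colon A^*\to B^*$. The segment of a position $x$ is
the block that starts at $x$, if $x\equiv0\bmod s$ and at least $s$ letters
remain, and is empty otherwise. The head and the tail are empty. The
$(ns,s)$-view of $x$ tells which case occurs and, in the first case, shows the
next $n$ blocks, or all the remaining ones if there are fewer. Since
$(n-1)s+|r|\leq ns-1$, the $(ns,s)$-frame of $u$ gives $r$ and the first and last
$n-1$ blocks. Hence $\eta\circ g$ is $(ns,s)$-recognisable. So is the map
$u\mapsto\eta(u)=\eta(g(u))\,\eta(r)$, and therefore so is $L$.
\end{proof}

For Theorem~\ref{thm:local2} we need the classical description of the local
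predicates, which involves no modular predicate. For a finite semigroup $S$, let
$S_E$ be the category whose objects are the idempotents of $S$ and whose arrows
from $e$ to $f$ are the elements of $eSf$. Let $\V*\D$ be the semidirect product
of $\V$ by the variety of definite semigroups.

\begin{theorem}[\citealp{Str85,Til87}]\label{thm:classical}
Let $\V$ be nontrivial and let $\theta$ be a morphism from a finitely generated
free semigroup onto a finite semigroup $S$. Then $\theta$ is $(n,1)$-recognisable
for some $n$ if and only if $S\in\V*\D$, if and only if $S_E\in\gV$.
\end{theorem}

The first equivalence is the wreath product principle for $\V*\D$, and the second
is the delay theorem. The former is usually stated with windows that look
backwards and without the prefix. This changes nothing: the complete windows are
the same in both directions, the incomplete ones are given by the frame, and a
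nontrivial monoid can read the prefix from the incomplete backward windows. The
empty word plays no role, since frames detect it when $n\geq2$.

\begin{proof}[Proof of Theorem~\ref{thm:local2}]
A local variety is nontrivial, because the category formed by two objects and two
parallel arrows between them has trivial monoids of loops and does not divide the
trivial monoid. The morphism $\eta$ maps $B^+$ onto the stable semigroup $S$. By
Theorems~\ref{thm:succ} and~\ref{thm:classical}, the first two conditions are
equivalent to $S_E\in\gV$. By locality, this means that $eSe\in\V$ for every
idempotent $e$. Decidability follows as for Theorem~\ref{thm:local}.
\end{proof}

\subsection{The alternation hierarchies}\label{sec:hier}

\begin{proof}[Proof of Corollary~\ref{cor:hier}]
The fragments $\BS_k[<]$ and $\FO^2_k[<]$ are equivalent to varieties of monoids
\citep{PP86,KS12,KW12}, so Theorem~\ref{thm:succ} gives the reductions. By
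Theorem~\ref{thm:classical}, adding $+1$ turns such a variety $\V$ into $\V*\D$.
For $\BS_k$ this is the level $k$ of the dot-depth hierarchy \citep{Str85}, which
is decidable for $k\leq3$ \citep{Kna83,PZ14,PZ26}.

From now on, let $\V$ be the variety of $\FO^2_k[<]$. By \citet{KL13}, and by
\citet{Kna83} for $k=1$, the variety $\V*\D$ is defined by the identity
$P_k=Q_k$, where
\begin{align*}
P_1&=(e^\omega uf^\omega x_1e^\omega)^\omega\,u\,(f^\omega y_1e^\omega vf^\omega)^\omega,\\
Q_1&=(e^\omega uf^\omega x_1e^\omega)^\omega\,v\,(f^\omega y_1e^\omega vf^\omega)^\omega,\\
P_t&=(p_tP_{t-1}q_tx_t)^\omega\,p_tP_{t-1}q_t\,(y_tp_tP_{t-1}q_t)^\omega,\\
Q_t&=(p_tP_{t-1}q_tx_t)^\omega\,p_tQ_{t-1}q_t\,(y_tp_tP_{t-1}q_t)^\omega
\end{align*}
and $z^\omega$ is the idempotent power of $z$. So $\FO^2_k[<,+1]$ is decidable,
which completes the first item.

The second item follows from Theorem~\ref{thm:rank} once we know that $\V$
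satisfies $(\mathrm R_{2k})$. This bound is stated by \citet{DP14}; we check it
for completeness. For a finite category $C$, let $C^0$ be the semigroup of its
arrows with a zero added, undefined products being $0$. Then $C\in\gV$ if and
only if $C^0\in\V*\D$, by Theorem~\ref{thm:classical}. Indeed, $C$ is a
subcategory of $(C^0)_E$. Conversely, if $C\in\gV$, the evaluation of words in
$C^0$ is $(2,1)$-recognisable. The monoid $\{0,1\}$, which is in $\V$, detects a
zero or two adjacent arrows that are not consecutive. If there is none, the frame
gives the endpoints and a division gives the product.

So if $C\notin\gV$, some evaluation in $C^0$ violates $P_k=Q_k$, and one side is
nonzero. A nonzero $z^\omega$ forces $z$ to be a loop. By induction, there are
objects $i_1,j_1,\dots,i_k,j_k$ such that $e$ and $f$ are loops at $i_1$ and
$j_1$, and
\[
u,v\colon i_1\to j_1,\qquad x_t,y_t\colon j_t\to i_t,\qquad
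p_t\colon i_t\to i_{t-1},\qquad q_t\colon j_{t-1}\to j_t .
\]
The full subcategory $C'$ on these objects has the same violation in $(C')^0$.
Hence $C'\notin\gV$.
\end{proof}

\section{Conclusion}

With the local predicates, the delay problem is solved by two substitutions:
stretching removes any modulus, and cutting restores the modulus $s$. Both work
for every variety of monoids. Together with Theorem~\ref{thm:classical}, they
show that for nontrivial $\V$ a language is in $\cF[\sigma,+1,\MOD]$ exactly when
its stable semigroup is in $\V*\D$.

Without the local predicates, a position no longer sees its block, and cutting is
not available. Finite rank makes up for this by leaving a gap in which a block
can be stretched. Our arguments do not show whether the modulus $ks$ can be
lowered to $s$, nor how to compute a delay for a variety of infinite rank.

\end{document}
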